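# An elementary proof of the balanced Freud–Sobolev asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfaro, Moreno-Balcázar, Peña and Rezola found the relative asymptotics of the Sobolev orthogonal polynomials for the weight $e^{-x^4}$ when the Sobolev parameter $\lambda_n$ varies with the degree. We give a short, self-contained proof of their theorem, based on a maximum principle for a tridiagonal linear system. The proof needs none of their monotonicity and regularity assumptions on $\lambda_n$. The one remaining hypothesis, that $n^{3/2}\lambda_n$ converges in $[0,\infty]$, is also necessary.

## 1. Introduction

For real polynomials $f,g$ and $\lambda>0$, put

$$
(f,g)=\int_{\mathbb R}f(x)g(x)e^{-x^4}\,dx,\qquad \|f\|^2=(f,f),\qquad
\langle f,g\rangle_\lambda=(f,g)+\lambda(f',g').
$$

Let $P_n$ be the monic orthogonal polynomials for $(\cdot,\cdot)$, and let $p_n=P_n/\|P_n\|$. Let $S_{n,\lambda}$ minimize $\langle f,f\rangle_\lambda$ among monic polynomials of degree $n$. Equivalently, it is the unique monic polynomial of degree $n$ that is $\langle\cdot,\cdot\rangle_\lambda$-orthogonal to all polynomials of lower degree.

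With $\varphi(x)=x+\sqrt{x^2-1}$, define

$$
b(0)=0,\qquad
b(L)=\left[\varphi\!\left(\frac{20L+3\sqrt3}{12L}\right)\right]^{-1}\quad(0<L<\infty),\qquad
b(\infty)=\frac13 .
$$

**Theorem.** *Let $(\lambda_n)$ be any sequence of positive numbers with $n^{3/2}\lambda_n\to L\in[0,\infty]$. Then*

$$
\lim_{n\to\infty}\frac{S_{n,\lambda_n}(z)}{P_n(z)}=\frac1{1-b(L)}
$$

*uniformly on compact subsets of $\mathbb C\setminus\mathbb R$. In particular, the limit is $1$ for $L=0$ and $3/2$ for $L=\infty$.*

### Previous results

For constant $\lambda_n$, the theorem is due to Cachafeiro, Marcellán and Moreno-Balcázar [3]. Geronimo, Lubinsky and Marcellán [5] treated more general exponential weights, also with a fixed parameter. Varying, or "balanced", parameters were studied on a bounded interval in [1].

The best previous result for the present problem is that of Alfaro, Moreno-Balcázar, Peña and Rezola [2, Theorem 1]. It is the theorem above with the additional assumptions

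$$
(\lambda_n)\text{ is decreasing},\qquad
n^{7/4}(\lambda_{n-2}-\lambda_n)\to0,\qquad
n^{1/4}\left(\frac{\lambda_{n-2}}{\lambda_n}-1\right)\to0. \tag{1}
$$

I know of no other proof of that result. Little's recent paper [6], which gives a Riemann–Hilbert representation of these polynomials, refers to [2] for the balanced asymptotics.

The proof in [2] first finds the asymptotics of the Sobolev norms, using a nonlinear recurrence and Poincaré's theorem. It then sets up a recurrence linking $S_{n,\lambda_n}$ to $S_{n-2,\lambda_{n-2}}$. These polynomials belong to different inner products, so an error term $S_{n,\lambda_{n-2}}-S_{n,\lambda_n}$ appears. Its estimate uses the assumptions (1), the strong asymptotics of $P_n$ from [8], Szegő functions, and Cauchy integrals in a Hardy space.

### What is new

We expand the single polynomial $S_{n,\lambda_n}$ in the basis $(p_k)$. Its coefficients solve a tridiagonal system. Positivity of the inner product makes them decay geometrically, and a maximum principle identifies their limits. The theorem follows by summing a geometric series.

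Two different parameters are never compared, so the error term does not arise. The proof needs no Sobolev norm asymptotics, Poincaré theorem, strong asymptotics or Hardy spaces, and it treats all $L\in[0,\infty]$ together.

It also removes (1). For example, the theorem now covers $\lambda_n=n^{-1/2}$ and $\lambda_n=n^{-3/2}\bigl(1+(-1)^n/\log(n+2)\bigr)$, both of which violate (1). Section 4 shows that the remaining hypothesis is necessary, and recovers the norm asymptotics of [2] as a by-product.

The tridiagonal structure is the one behind the connection formula used in [2, 3]. The general plan of bounding expansion coefficients and then identifying their limits is familiar from discrete Sobolev products [7], where the expansions have a fixed number of terms.

### Two classical facts

We use two known properties of the ordinary orthonormal polynomials $p_k$. Both are proved from the three-term recurrence in Section 3, so the argument depends on none of the cited papers. We set $p_k=0$ for $k<0$, and $\sim$ means that the ratio tends to $1$.

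**(A)** *We have $p_k'=u_kp_{k-1}+v_kp_{k-3}$, where $u_0=v_0=v_1=v_2=0$, all other $u_k,v_k$ are positive, and*

$$
u_k^2\sim2\sqrt3\,k^{3/2},\qquad v_k\sim u_k/3 .
$$

**(B)** *The $p_k$ have no zeros in $\mathbb C\setminus\mathbb R$, and $p_{k-2}/p_k\to-1$ uniformly on compact subsets of $\mathbb C\setminus\mathbb R$.*

## 2. Proof of the theorem

Put $b=b(L)$ and $\theta=6L/(20L+3\sqrt3)$, with $\theta=3/10$ if $L=\infty$. Since $\varphi(x)+1/\varphi(x)=2x$, for every $L\in[0,\infty]$ we have

$$
0\le\theta\le\tfrac3{10},\qquad 0\le b\le\tfrac13,\qquad b=\theta(1+b^2). \tag{2}
$$

We take $b^0=1$ also when $b=0$.

Let $n\ge1$ and write $\langle\cdot,\cdot\rangle$ for $\langle\cdot,\cdot\rangle_{\lambda_n}$. By (A),

$$
\langle p_k,p_k\rangle=1+\lambda_n(u_k^2+v_k^2),\qquad
\langle p_k,p_{k+2}\rangle=\lambda_nu_kv_{k+2}, \tag{3}
$$

and $\langle p_i,p_k\rangle=0$ unless $|i-k|\in\{0,2\}$.

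Let $s_n=S_{n,\lambda_n}/\|P_n\|$. The weight is even, so by uniqueness $s_n$ has the parity of $n$. Also $(s_n,p_0)=\langle s_n,p_0\rangle=0$. We can therefore write

$$
s_n=\sum_{0\le j<n/2}(-1)^jc_{n,j}\,p_{n-2j},\qquad c_{n,0}=1 .
$$

**Step 1: the coefficients decay.** Let $1\le j<n/2$ and $k=n-2j$. Consider the tail

$$
T=\sum_{j\le i<n/2}(-1)^ic_{n,i}\,p_{n-2i}.
$$

Since $\deg T<n$, we have $\langle s_n,T\rangle=0$. The coefficient of $p_{k-1}$ in $T'$ is $(-1)^ju_kc_{n,j}$. Hence, using (3) in the last equality,

$$
\lambda_nu_k^2c_{n,j}^2\le\lambda_n\|T'\|^2\le\langle T,T\rangle
=-\langle s_n-T,T\rangle=\lambda_nu_kv_{k+2}\,c_{n,j-1}c_{n,j}.
$$

It follows that

$$
|c_{n,j}|\le\frac{v_{k+2}}{u_k}\,|c_{n,j-1}|,\qquad k=n-2j. \tag{4}
$$

By (A), $v_{k+2}/u_k\to1/3$. Thus $\limsup_n|c_{n,j}|\le3^{-j}$ for each fixed $j$.

**Step 2: $c_{n,j}\to b^j$ for each fixed $j$.** Fix $j\ge1$, let $n>2j+2$, and put $k=n-2j$. By (3), the equation $\langle s_n,p_k\rangle=0$ reads

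$$
c_{n,j}=\frac{u_kv_{k+2}\,c_{n,j-1}+u_{k-2}v_k\,c_{n,j+1}}{\lambda_n^{-1}+u_k^2+v_k^2}.
$$

Divide the numerator and denominator by $u_k^2$. By (A), $\lambda_nu_k^2\to2\sqrt3L$, and the factors multiplying $c_{n,j-1}$ and $c_{n,j+1}$ both tend to

$$
\frac{1/3}{(2\sqrt3L)^{-1}+10/9}=\theta .
$$

This includes $L=0$ and $L=\infty$, with $0^{-1}=\infty$ and $\infty^{-1}=0$. The numbers $c_{n,j\pm1}$ are bounded in $n$ by Step 1, so

$$
c_{n,j}=\theta\,(c_{n,j-1}+c_{n,j+1})+o(1).
$$

By (2), also $b^j=\theta(b^{j-1}+b^{j+1})$. Subtracting, we see that the errors $e_j=\limsup_n|c_{n,j}-b^j|$ satisfy

$$
e_0=0,\qquad e_j\le\theta\,(e_{j-1}+e_{j+1})\quad(j\ge1).
$$

Their supremum $E$ is at most $2$ by Step 1, and $E\le2\theta E\le\frac35E$. Hence $E=0$.

**Step 3: summation.** Fix a compact set $K\subset\mathbb C\setminus\mathbb R$. On $K$ we have

$$
\frac{S_{n,\lambda_n}}{P_n}=\frac{s_n}{p_n}=\sum_{j\ge0}t_{n,j},
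\qquad
t_{n,j}=(-1)^jc_{n,j}\,\frac{p_{n-2j}}{p_n},
$$

where $t_{n,j}=0$ for $j\ge n/2$. By Step 2 and (B), $t_{n,j}\to b^j$ uniformly on $K$ for each fixed $j$.

To dominate the series, put

$$
\rho_k=\frac{v_{k+2}}{u_k}\,\max_K\left|\frac{p_k}{p_{k+2}}\right|\qquad(k\ge1).
$$

By (A) and (B), $\rho_k\to1/3$. So $C=\prod_{k\ge1}\max(1,2\rho_k)$ is finite, as only finitely many factors differ from $1$. Iterating (4) gives, on $K$,

$$
|t_{n,j}|\le\rho_{n-2}\,\rho_{n-4}\cdots\rho_{n-2j}\le C\,2^{-j}\qquad(0\le j<n/2).
$$

Dominated convergence for series, with majorant $C2^{-j}+3^{-j}$, now yields

$$
\max_K\left|\frac{S_{n,\lambda_n}}{P_n}-\frac1{1-b}\right|
\le\sum_{j\ge0}\max_K|t_{n,j}-b^j|\longrightarrow0 .\qquad\blacksquare
$$

## 3. Proofs of the two classical facts

Fact (A) goes back to Freud [4]; see also Nevai [9]. The argument below with upper and lower limits is Freud's. Fact (B) is quoted in [2] from López and Rakhmanov [8]; we prove it directly.

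Put $a_k=\|P_k\|/\|P_{k-1}\|$ for $k\ge1$, and $a_k=0$ for $k\le0$. Since the weight is even, $p_k$ has the parity of $k$, and the three-term recurrence is

$$
xp_k=a_{k+1}p_{k+1}+a_kp_{k-1},
\qquad\text{equivalently}\qquad
P_{k+1}=xP_k-a_k^2P_{k-1}. \tag{5}
$$

**Proof of (A).** For $0\le i<k$, integration by parts gives

$$
(p_k',p_i)=(p_k,\,4x^3p_i-p_i')=4(p_k,x^3p_i).
$$

This vanishes for $i<k-3$ by orthogonality, and for $i=k-2$ by parity. So $p_k'=u_kp_{k-1}+v_kp_{k-3}$, and (5) gives

$$
u_k=4a_k(a_{k-1}^2+a_k^2+a_{k+1}^2),\qquad v_k=4a_ka_{k-1}a_{k-2}. \tag{6}
$$

Comparing leading coefficients also gives $u_k=k/a_k$ for $k\ge1$. Hence

$$
4a_k^2(a_{k-1}^2+a_k^2+a_{k+1}^2)=k .
$$

The numbers $y_k=a_k^2/\sqrt k$ therefore lie in $(0,1/2]$ and satisfy $4y_k(y_{k-1}+y_k+y_{k+1})\to1$. Let $m$ and $M$ be their lower and upper limits. Taking a subsequence on which $y_k\to M$, and another on which $y_k\to m$, we get

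$$
4M(M+2m)\le1\le4m(m+2M).
$$

Thus $M^2\le m^2$, so $m=M=1/\sqrt{12}$ and

$$
a_k^2\sim\sqrt{k/12}. \tag{7}
$$

It follows that $u_k^2=k^2/a_k^2\sim2\sqrt3\,k^{3/2}$, and (6) gives $v_k/u_k\to1/3$. $\blacksquare$

**Proof of (B).** By conjugation, it suffices to consider a compact set $K$ in the open upper half-plane. Put $r_k=P_k/P_{k-1}$. By (5),

$$
r_1=z,\qquad r_{k+1}=z-a_k^2/r_k .
$$

Induction shows that $P_k(z)\ne0$ and $\operatorname{Im}r_k(z)>0$ whenever $\operatorname{Im}z>0$. Solving the recurrence backwards twice gives

$$
r_{k-2}=\frac{a_{k-2}^2\,(r_k-z)}{a_{k-1}^2+z\,(r_k-z)}\qquad(k\ge3). \tag{8}
$$

We claim that $|r_k|\to\infty$ uniformly on $K$. Otherwise there are indices $k_\nu\to\infty$ and points $z_\nu\to\zeta$ in $K$ such that $r_{k_\nu}(z_\nu)$ has a finite limit $w$. By (7) and (8), $r_{k_\nu-2}(z_\nu)\to w-\zeta$. Repeating this, $r_{k_\nu-2j}(z_\nu)\to w-j\zeta$ for every fixed $j$. But $\operatorname{Im}(w-j\zeta)<0$ for large $j$, which contradicts $\operatorname{Im}r_k>0$. This proves the claim.

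Finally, by the claim and (7), uniformly on $K$,

$$
\frac{p_{k-2}}{p_k}=\frac{a_ka_{k-1}}{r_kr_{k-1}}
=\frac{a_k}{a_{k-1}}\left(\frac z{r_k}-1\right)\longrightarrow-1 .\qquad\blacksquare
$$

## 4. Two consequences

The hypothesis of the theorem cannot be weakened.

**Corollary 1.** *Let $\lambda_n>0$. If $S_{n,\lambda_n}(z_0)/P_n(z_0)$ converges at one point $z_0\notin\mathbb R$, then $n^{3/2}\lambda_n$ converges in $[0,\infty]$.*

*Proof.* Suppose that $n^{3/2}\lambda_n\to L$ along a subsequence. We can redefine $\lambda_n$ off this subsequence so that the convergence holds for the whole sequence. The theorem then shows that the ratio tends to $1/(1-b(L))$ along the subsequence. Since $b$ is strictly increasing on $[0,\infty]$, only one subsequential limit $L$ is possible. $\blacksquare$

The norm asymptotics [2, Proposition 1] also follow, again with no monotonicity or regularity assumption.

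**Corollary 2.** *If $\lambda_n>0$ and $n^{3/2}\lambda_n\to L\in[0,\infty]$, then*

$$
\lim_{n\to\infty}\frac{\langle S_{n,\lambda_n},S_{n,\lambda_n}\rangle_{\lambda_n}}{\|P_n\|^2}=
\begin{cases}
1,&L=0,\\[2pt]
\dfrac{2L}{\sqrt3\,b(L)},&0<L<\infty,\\[8pt]
\infty,&L=\infty.
\end{cases}
$$

*Proof.* The quotient equals $\langle s_n,s_n\rangle=\langle s_n,p_n\rangle$. By (3), (A) and Step 2, this is

$$
1+\lambda_n\bigl(u_n^2+v_n^2-u_{n-2}v_nc_{n,1}\bigr)
=1+\frac{2}{\sqrt3}\,n^{3/2}\lambda_n\left(\frac{10}3-b+o(1)\right).
$$

This settles $L=0$ and $L=\infty$. For $0<L<\infty$ the limit is $\frac{2L}{\sqrt3}(\theta^{-1}-b)$, and $\theta^{-1}-b=b^{-1}$ by (2). $\blacksquare$
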